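\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oi}{\mathcal{O}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
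\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Rings of definition of semisimple Hopf algebras]{Rings of definition of Nikshych's Hopf algebra and of a twisted group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $H_p$ Nikshych's Hopf algebra of dimension $4p^2$. We classify the forms of $H_p$ over an arbitrary number field and decide which of them have a Hopf order. From this we determine the number rings over which the complex Hopf algebra $H_p$ is defined. For every $p$ they include cyclotomic rings of integers. In the opposite direction, we construct a Drinfeld twist of the group algebra of a $p$-group which is defined over $\Q$, and which is defined over a number ring $\Oi_K$ if and only if $(p)$ is the $2(p-1)$-th power of an ideal. None of its forms has a Hopf order over a cyclotomic ring of integers. These results answer two questions of Cuadra and Meir.
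\end{abstract}

\maketitle

\section*{Introduction}

A Hopf order over a number ring makes the arithmetic methods of the representation theory of finite groups available for a semisimple Hopf algebra. For instance, Larson \cite{L1} showed that its existence implies Kaplansky's sixth conjecture. Such orders do not always exist \cite{CM1,CM3,CCM}. When they do, it is natural to ask how large the ring must be, and the case of groups suggests that roots of unity might suffice.

Cuadra and Meir studied this problem in \cite{CM2} for the non group-theoretical Hopf algebra $H_p$ of Nikshych \cite{N}. They found a presentation of $H_p$ over $\Q(\zeta_p)$. Their main theorem says that, over a number field $K$ containing $\zeta_p$, the Hopf algebra given by this presentation has a Hopf order exactly when $(p)=I^{2(p-1)}$ for an ideal $I$ of $\Oi_K$, and that the order is unique. No cyclotomic field satisfies this condition. However, the theorem concerns one particular $K$-form of the complex Hopf algebra. The same authors gave a sufficient condition for a quadratic twist of that form to have a cyclotomic order, and a computation of Speiser verified it for $p=7$. They left two questions open:
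\begin{enumerate}
\item[(Q1)] Is there a prime $p$ such that the complex Hopf algebra $H_p$ is defined over no cyclotomic ring of integers?
\item[(Q2)] Is there a complex semisimple Hopf algebra that is defined over some number ring and over no cyclotomic ring of integers?
\end{enumerate}
Later work deals with the finiteness of the set of orders \cite{Me} and with orders of twisted group algebras over sufficiently large fields \cite{CM3,CCM,CM4}. To our knowledge, it does not address these questions. In this paper we extend the main theorem of \cite{CM2} to all forms and all number fields, and we answer both.

Let $G_K$ be the absolute Galois group of a number field $K$ and $\omega:G_K\to\F_p^\times$ the cyclotomic character. Fix $\pi$ with $\pi^2=\zeta_p-1$. In Section \ref{sforms} we show that the $K$-forms of $H_p$ are certain Hopf algebras $H(s,t,d)$. Here $s:G_K\to\F_p^\times$ is a character with $s^2=\omega$, the map $t:G_K\to\F_p$ is a $1$-cocycle for the action given by $s$, and $d\in K^\times$. The rule $\sigma\cdot k=s(\sigma)k+t(\sigma)$ makes $\F_p$ a $G_K$-set. Let $E_t$ be the corresponding \'etale $K$-algebra of degree $p$, and let $\mathfrak d_t\subseteq\Oi_K$ be the discriminant of its maximal order. In Section \ref{sorders} we prove:

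\begin{theorem-intro}\label{A}
Let $K$ be any number field. The form $H(s,t,d)$ has at most one Hopf order over $\Oi_K$. It has one if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $s$ is unramified at the finite primes not dividing $p$, and $s(\sigma)\equiv\sigma(\pi)/\pi \pmod \Pp$ for every prime $\Pp\mid p$ of $\Qb$ and every $\sigma\in G_K$ in its inertia group;
\item[(ii)] $\mathfrak d_t^2$ divides $(p)^p$;
\item[(iii)] $(d)$ is the square of a fractional ideal.
\end{enumerate}
\end{theorem-intro}

The theorem of Cuadra and Meir is the case $(s,t,d)=(1,0,1)$. Their description of the order over a large field is the starting point of our proof. In Section \ref{srings} we use class field theory to decide when a character as in (i) exists. Put $K_0=\Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$.

\begin{theorem-intro}\label{B}
The complex Hopf algebra $H_p$ is defined over $\Oi_K$ if and only if $K$ is totally imaginary, contains $K_0$, and has the following property: whenever $\alpha\in K^\times$ generates the square of a fractional ideal,
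$$\Nm_{K/K_0}(\alpha)=\beta^2\quad\text{for some }\beta\in K_0\text{ with }\Nm_{K_0/\Q}(\beta)>0.$$
For every odd prime $p$ there are infinitely many primes $\ell$ such that $H_p$ is defined over $\Z[\zeta_{p\ell}]$.
\end{theorem-intro}

Thus the answer to (Q1) is negative. We also find the least possible degree of $K$: it is $4$ if $p\equiv3\pmod4$ and $8$ if $p\equiv1\pmod4$.

The answer to (Q2) is nevertheless affirmative, already among twists of group algebras of nilpotent groups:

\begin{theorem-intro}\label{C}
For every odd prime $p$ there are a group $G$ of order $p^{10}$ and a twist $J$ such that the semisimple Hopf algebra $T_p=(\Co G)_J$ has the following properties:
\begin{enumerate}
\item[(i)] $T_p$ is defined over $\Q$.
\item[(ii)] $T_p$ is defined over $\Oi_K$ if and only if $(p)=I^{2(p-1)}$ for an ideal $I$ of $\Oi_K$.
\end{enumerate}
In particular, $T_p$ is defined over a number ring and over no cyclotomic ring of integers. More generally, if $p$ splits completely in a number field $F$, then $T_p$ is not defined over the ring of integers of any finite abelian extension of $F$.
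\end{theorem-intro}

There are fusion categories with no cyclotomic \emph{field} of definition \cite{MS}. By (i), the obstruction for $T_p$ is of a different, purely integral, nature.

Let us explain the contrast between Theorems \ref{B} and \ref{C}. Both Hopf algebras contain a group-like element $z$ of order $p$ such that, in every Hopf order, $z-1$ is divisible by $\pi$ and by nothing more. If $z$ is rational over $K$, this forces the ideal $(\pi)$ to come from $K$. The Hopf algebra $H_p$ has an automorphism inverting $z$, and a suitable Galois twist by it removes the obstruction. In Section \ref{stwist} we build $T_p$ so that every automorphism, even a semilinear one, fixes $z$.

\section{Preliminaries}

Throughout, $p$ is an odd prime, $\zeta=\zeta_p\in\Co$ is a primitive $p$-th root of unity, and $\pi^2=\zeta-1$. Recall that $(\zeta-1)^{p-1}=(p)$ as ideals. Number fields are subfields of $\Qb\subset\Co$. Galois actions, characters and cocycles are continuous. Section numbers of \cite{CM2} are those of the arXiv version.

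\subsection{Hopf orders}
Let $H$ be a finite-dimensional Hopf algebra over a number field $K$. A \emph{Hopf order} of $H$ is a full $\Oi_K$-lattice $X$ in $H$ which is a subring and satisfies $\Delta(X)\subseteq X\ot X$, $\varepsilon(X)\subseteq\Oi_K$ and $S(X)\subseteq X$. A \emph{$K$-form} of a complex Hopf algebra $\mathcal H$ is a Hopf algebra $H$ over $K$ with $H\ot_K\Co\simeq\mathcal H$. We say that $\mathcal H$ is \emph{defined over $K$} if it has a $K$-form, and \emph{defined over $\Oi_K$} if some $K$-form has a Hopf order. By the Nullstellensatz, any two forms become isomorphic over $\Qb$. Hence, by Galois descent, the $K$-forms correspond to the actions of $G_K$ by semilinear Hopf automorphisms on a fixed $\Qb$-form.

\begin{proposition}[{\cite{CM1}; see \cite[Section 1]{CM2}}]\label{basic}
Let $X$ be a Hopf order of $H$. Its intersection with a Hopf subalgebra and its image in a quotient Hopf algebra are Hopf orders. The character of every finite-dimensional $H$-comodule lies in $X$. In particular, every group-like element does.
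\end{proposition}

\subsection{Orders of the cyclic group algebra}
Suppose that $\zeta\in K$. Let $w$ generate a group of order $p$. For an ideal $I$ of $\Oi_K$ dividing $(\zeta-1)$, put
$$\La_I(w)=\bigoplus_{i=0}^{p-1}I^{-i}(w-1)^i\subset K\langle w\rangle .$$
The next result is due to Tate and Oort, Larson, and Greither. It is stated in \cite[Section 2]{CM2} in terms of the ideal $(\zeta-1)I^{-1}$.

\begin{proposition}\label{larson}
The Hopf orders of $K\langle w\rangle$ are precisely the $\La_I(w)$. The module of integrals of $\La_I(w)$ is $I^{-(p-1)}\sum_iw^i$.
\end{proposition}

We will need a case of the well-known duality between these orders.

\begin{lemma}\label{dual}
Suppose that $I^2=(\zeta-1)$. For either sign, the pairing $\langle w^k,v^l\rangle=\zeta^{\pm kl}$ is perfect on $\La_I(w)\times\La_I(v)$. Consequently,
$$\frac1p\sum_{k,l}\zeta^{-kl}w^k\ot v^l\in\La_I(w)\ot\La_I(v).$$
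\end{lemma}

\begin{proof}
Replacing $\zeta$ by $\zeta^{-1}$ if necessary, we take the plus sign. The number
$$\langle(w-1)^i,(v-1)^j\rangle=\sum_l(-1)^{j-l}\binom jl(\zeta^l-1)^i$$
lies in $I^{2i}$. By symmetry it lies in $I^{2j}$, and so in $I^{i+j}$. Thus the pairing is integral. The Vandermonde determinant $\det(\zeta^{kl})$ generates $I^{p(p-1)}$. Passing to local bases of the two orders divides it by a generator of $I^{p(p-1)}$, so the pairing is perfect. The displayed tensor is its canonical element.
\end{proof}

\subsection{Descent of lattices}
Let $L/K$ be a finite Galois extension with group $\Gamma$. Let $M$ be a finitely generated projective $\Oi_L$-module with a semilinear action of $\Gamma$. We say that $M$ \emph{descends} if $M=\Oi_LM^\Gamma$. Equivalently, $M^\Gamma\ot_{\Oi_K}\Oi_L\to M$ is an isomorphism. If $M$ is a Hopf order and $\Gamma$ acts by Hopf automorphisms, then in this case $M^\Gamma$ is a Hopf order of the corresponding $K$-form, since $(M\ot M)^\Gamma=M^\Gamma\ot M^\Gamma$. For a prime $\Pp$ of $L$, we write $\In_\Pp$ for the inertia group and $M_\Pp$ for the completion.

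\begin{lemma}\label{descent}
\begin{enumerate}
\item[(a)] If $M$ descends, then so do its dual and its intersection with any $\Gamma$-stable subspace of $M\ot L$. Moreover, $\In_\Pp$ acts trivially on $M/\Pp M$ for all $\Pp$.
\item[(b)] If $M_\Pp$ is spanned by $\In_\Pp$-invariant elements for every $\Pp$, then $M$ descends.
\item[(c)] The hypothesis of {\rm(b)} holds at $\Pp$ if $\In_\Pp$ acts trivially on $M/\Pp M$ and $M_\Pp$ is spanned by the invariants of a subgroup $\In'\subseteq\In_\Pp$ whose index is prime to $\Pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A stable subspace is defined over $K$, and duals and intersections commute with flat base change. The last assertion holds because $\In_\Pp$ acts trivially on $\Oi_L/\Pp$.

(b) The equality $M=\Oi_LM^\Gamma$ can be checked after completing at each prime of $K$. This reduces us to an extension of local fields, with the decomposition group in place of $\Gamma$. The hypothesis gives descent to the maximal unramified subextension. Descent along an unramified extension always holds, because its ring of integers is a Galois ring extension.

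(c) The average of an $\In'$-invariant element $m$ over $\In_\Pp/\In'$ is $\In_\Pp$-invariant and congruent to $m$ modulo $\Pp$. Apply Nakayama's Lemma.
\end{proof}

\section{The forms of Nikshych's Hopf algebra}\label{sforms}

\subsection{The Hopf algebra and its order}
We recall from \cite[Sections 3 and 4]{CM2} the structure of $H=H_p$, taken over $\Qb$. It contains a Hopf subalgebra $A$, which as an algebra is a direct sum $A_0\oplus A_1$. The summands have units $e_0$ and $e_1$, and
\begin{align*}
A_0&=\langle u_a,u_b\mid u_a^p=u_b^p=e_0,\ u_au_b=u_bu_a\rangle,\\
A_1&=\langle v_a,v_b\mid v_a^p=v_b^p=e_1,\ v_av_b=\zeta v_bv_a\rangle\simeq {\rm M}_p(\Qb).
\end{align*}
Powers of elements of $A_i$ are taken inside $A_i$. We have $H=A\oplus gA$, where $g^2=1$ and conjugation by $g$ interchanges $u_a,u_b$ and fixes $v_a,v_b$. The comultiplication is given by
\begin{align*}
\Delta(u_a)&=u_a\ot u_a+v_a\ot v_a,&\Delta(u_b)&=u_b\ot u_b+v_b\ot v_b^{-1},\\
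\Delta(v_a)&=u_a\ot v_a+v_a\ot u_a,&\Delta(v_b)&=u_b\ot v_b+v_b\ot u_b^{-1},
\end{align*}
and $\Delta(g)=(g\ot g)\Omega$, where, with indices in $\F_p$,
\begin{align*}
\Omega={}&\frac1{p^2}\sum_{i,j,k,l}\zeta^{kj-il}u_a^iu_b^j\ot u_a^ku_b^l+\frac1p\sum_{k,l}\zeta^{-k(k+l)}u_a^ku_b^l\ot v_a^{k+l}v_b^{k+l}\\
&+\frac1p\sum_{k,l}\zeta^{k(k+l)}v_a^{k+l}v_b^{-k-l}\ot u_a^ku_b^l+\frac1p\sum_{k,l}v_a^kv_b^l\ot v_a^{-l}v_b^k .
\end{align*}
The subspace $A$ is a sum of simple subcoalgebras of dimensions $1$ and $4$, and $gA$ is a sum of two simple subcoalgebras of dimension $p^2$. The group-like elements are the $u_a^i\pm v_a^i$. We put $h=u_a+v_a$. For a number field $L\ni\zeta$, let $H_L$ be the Hopf algebra over $L$ with this presentation.

\begin{theorem}[{\cite[Subsection 5.4]{CM2}}]\label{CM}
If $\pi,\sqrt{-1}\in L$, then $H_L$ has a unique Hopf order $Y$. Set
$$x_a=\frac{u_a-e_0}\pi,\quad x_b=\frac{u_b-e_0}\pi,\quad y_a=\frac{v_a-e_1}\pi,\quad y_b=\frac{v_b-e_1}\pi.$$
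The elements $g^kx_b^ix_a^j$ and $g^ky_b^iy_a^j$, with $k=0,1$ and $0\le i,j<p$, are a basis of $Y$ over $\Oi_L$.
\end{theorem}

\subsection{Semilinear automorphisms}
Let $\sigma\in G_\Q$ and $s\in\F_p^\times$ satisfy $s^2=\omega(\sigma)$. There is a $\sigma$-semilinear Hopf automorphism $\tau_{\sigma,s}$ of $H$ that fixes $g$ and raises $u_a,u_b,v_a,v_b$ to the power $s$. Indeed, the relations and the comultiplication of $A$ are clearly preserved. In $\Omega$, the exponents of the generators are linear in the indices and those of $\zeta$ are homogeneous quadratic, so multiplying all indices by $s$ shows that $\Omega$ is fixed.

Since $e_0-e_1$ is a central group-like element of order $2$, there is a Hopf automorphism $\nu_\epsilon$, for $\epsilon=\pm1$, that fixes $A$ and sends $g$ to $g(e_0+\epsilon e_1)$. We write $\ad(h^t)$ for conjugation by $h^t$. The following proof adapts the computation of the linear automorphisms in \cite[Subsection 4.5]{CM2}.

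\begin{proposition}\label{aut}
Every $\sigma$-semilinear Hopf automorphism $\phi$ of $H$ can be written uniquely as $\phi=\ad(h^t)\,\nu_\epsilon\,\tau_{\sigma,s}$, with $t\in\F_p$, $\epsilon=\pm1$ and $s^2=\omega(\sigma)$. Writing $w=u_bu_a^{-1}$, we have
\begin{equation}\label{action}
\phi(h)=h^s,\quad\phi(v_b)=\zeta^{st}v_b^s,\quad\phi(ge_1)=\epsilon\,ge_1,\quad\phi(gw^k)=gw^{sk+t}.
\end{equation}
\end{proposition}

\begin{proof}
The formulas \eqref{action} follow from the relations, and they imply uniqueness.

Let $\phi$ be given. Comparing dimensions of simple subcoalgebras, we see that $\phi$ preserves $A$ and $gA$. Comparing dimensions of simple factors of $A$, we see that it preserves $A_0$ and $A_1$. The group-like elements of order $p$ are powers of $h$, so $\phi(u_a)=u_a^s$ and $\phi(v_a)=v_a^s$ for some $s\in\F_p^\times$. As $\phi(g)\in gA^\times$ and $u_a$ is central in $A$, we get $\phi(u_b)=\phi(gu_ag^{-1})=u_b^s$. The formula for $\Delta(u_b)$ now gives $\phi(v_b)=\mu v_b^s$ for a scalar $\mu$, and $\mu^p=1$. Applying $\phi$ to $v_av_b=\zeta v_bv_a$, we obtain $s^2=\omega(\sigma)$.

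After composing with the inverse of a suitable $\ad(h^t)\tau_{\sigma,s}$, we may assume that $\phi$ is linear and fixes $A$. Write $\phi(g)=gy$. Then $y$ is central in $A$, since $g$ and $gy$ induce the same automorphism of $A$. The identity $(g\ot g)\Omega\Delta(y)=(gy\ot gy)\Omega$ shows that $y$ is group-like. Hence $y=e_0\pm e_1$ and $\phi=\nu_{\pm1}$. Finally, $\nu_{-1}$ commutes with $\ad(h^t)$ and $\tau_{\sigma,s}$.
\end{proof}

We have $\tau_{\sigma,s}\tau_{\sigma',s'}=\tau_{\sigma\sigma',ss'}$ and $\tau_{\sigma,s}\ad(h^t)=\ad(h^{st})\tau_{\sigma,s}$. Therefore the semilinear actions of $G_K$ on $H$ are the maps
$$\sigma\longmapsto\ad(h^{t(\sigma)})\,\nu_{\epsilon(\sigma)}\,\tau_{\sigma,s(\sigma)},$$
where $s$ and $\epsilon$ are characters, $s^2=\omega$, and $t(\sigma\sigma')=t(\sigma)+s(\sigma)t(\sigma')$. Write $\epsilon(\sigma)=\sigma(\sqrt d)/\sqrt d$ with $d\in K^\times$, and let $H(s,t,d)$ be the Hopf algebra of invariants. Conjugation by a linear automorphism leaves $s$ and $\epsilon$ unchanged, and changes $t$ by a sign and a coboundary. We have proved:

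\begin{corollary}\label{forms}
The $K$-forms of $H_p$ are the $H(s,t,d)$. They are classified by $s$, the cohomology class of $t$ up to sign, and the class of $d$ modulo squares.
\end{corollary}

\section{Orders of the forms}\label{sorders}

In this section we prove Theorem \ref{A}. Choose a finite Galois extension $L/K$, with group $\Gamma$, such that $\pi,\sqrt{-1},\sqrt d\in L$ and $s,t$ factor through $\Gamma$. Then $\Gamma$ acts on $H_L$ with invariants $H(s,t,d)$. The order $Y$ is $\Gamma$-stable because it is unique.

If $X$ is a Hopf order of $H(s,t,d)$, then $X\ot\Oi_L=Y$, and so $X=Y^\Gamma$. Hence there is at most one Hopf order, and it exists if and only if $Y$ descends.

\subsection{Reduction to three lattices}
Put $\xi=(h-1)/\pi=x_a+y_a$. The basis in Theorem \ref{CM} shows that
$$M_1=\bigoplus_{i=0}^{p-1}\Oi_L\xi^i,\qquad M_2=\bigoplus_{i=0}^{p-1}\Oi_Ly_b^i,\qquad M_3=\Oi_L\,ge_1$$
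are the intersections of $Y$ with $L\langle h\rangle$, $L\langle v_b\rangle$ and $L\,ge_1$. These subspaces are $\Gamma$-stable by \eqref{action}. Note that $M_1=\La_{(\pi)}(h)$ and $M_2=\La_{(\pi)}(v_b)$.

Identify $L\langle v_b\rangle$ with the algebra of functions $\F_p\to L$ by sending $v_b$ to $k\mapsto\zeta^{-k}$. By \eqref{action}, the function $\sigma(v_b)$ takes the value $\zeta^{st-s(sk+t)}=\sigma(\zeta^{-k})$ at $\sigma\cdot k$. Thus
\begin{equation}\label{equiv}
(\sigma f)(\sigma\cdot k)=\sigma(f(k))\qquad\text{for all }f\in L\langle v_b\rangle .
\end{equation}
In particular, $L\langle v_b\rangle^\Gamma=E_t$.

\begin{lemma}\label{three}
The order $Y$ descends if and only if $M_1$, $M_2$ and $M_3$ descend.
\end{lemma}

\begin{proof}
Necessity is Lemma \ref{descent}(a). For the converse, consider $M_4=g\La_{(\pi)}(w)$. It lies in $Y$, because $(w-e_0)/\pi=u_a^{-1}(x_b-x_a)$. The pairing $\langle gw^k,f\rangle=f(k)$ is $\Gamma$-equivariant by \eqref{action} and \eqref{equiv}. By Lemma \ref{dual} it identifies $M_4$ with the dual of $M_2$. So $M_4$ descends as well.

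The subalgebra $\Oi_LY^\Gamma$ therefore contains $e_0,e_1,\xi,y_b,ge_1$ and $ge_0$. It then contains $g$, $x_a=e_0\xi$, $y_a=e_1\xi$ and $x_b=gx_ag$, so it equals $Y$.
\end{proof}

The invariants of $M_3$ are $(K\sqrt d\cap\Oi_L)\,ge_1$. They span $M_3$ if and only if the ideal $(\sqrt d)$ is extended from $K$. This is condition (iii). It remains to show that $M_1$ and $M_2$ both descend if and only if (i) and (ii) hold.

Let $\Pp\mid p$ and $\sigma\in\In_\Pp$. Substitute $h=1+\pi\xi$, $v_b=e_1+\pi y_b$ and $\zeta=1+\pi^2$ in \eqref{action}. This gives
\begin{equation}\label{cong}
\sigma(\xi)\equiv\frac{s(\sigma)\pi}{\sigma(\pi)}\,\xi\pmod{\Pp M_1},\qquad
\sigma(y_b)\equiv\frac{s(\sigma)\pi}{\sigma(\pi)}\,y_b\pmod{\Pp M_2}.
\end{equation}

\subsection{The necessary condition}
Suppose that $M_1$ descends. Then every $\In_\Pp$ acts trivially on $M_1/\Pp M_1$. If $\Pp\nmid p$, the powers of $h$ are a basis of this space, so $s$ is trivial on $\In_\Pp$. If $\Pp\mid p$, then \eqref{cong} gives the congruence in (i).

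Suppose that $M_2$ descends. Then $M_2^\Gamma$ is an order in $E_t$ whose discriminant, extended to $\Oi_L$, is that of $M_2$. The latter is generated by
$$\prod_{k\ne l}\frac{\zeta^{-k}-\zeta^{-l}}{\pi},$$
so it equals $(\pi)^{p(p-1)}$. It is divisible by $\mathfrak d_t$, and its square is $(p)^p$. This proves (ii).

\subsection{The sufficient condition}
The wild ramification is controlled by the following lemma.

\begin{lemma}\label{kummer}
Let $F$ be a finite extension of $\Q_p$ containing $\pi$. Let $F(\beta)/F$ be a ramified extension of degree $p$, with $\beta^p\in F$, whose discriminant divides $\pi^{p(p-1)}$. Then some element of $\beta F^\times$ is congruent to $1$ modulo $\pi$.
\end{lemma}

\begin{proof}
Let $v$ be the normalized valuation of $F$. We use Hecke's theorem on Kummer extensions of prime degree \cite[Section 10.2]{Co}. It says that, after multiplying $\beta$ by an element of $F^\times$, one of two cases occurs. Either $p\nmid v(\beta^p)$, and we set $m=0$, or $m=v(\beta^p-1)$ is prime to $p$ and $0<m<p\,v(\zeta-1)$. In both cases the discriminant has valuation
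$$(p-1)\big(p\,v(\zeta-1)-m+1\big).$$
As $v(\zeta-1)=2v(\pi)$, our hypothesis gives $m>p\,v(\pi)$. So $\pi^p$ divides $1-\beta^p=\prod_i(1-\zeta^i\beta)$, and $\pi$ divides one of the factors. Since $\zeta\equiv1\pmod\pi$, we get $\beta\equiv1\pmod\pi$.
\end{proof}

Assume (i) and (ii). We check the hypothesis of Lemma \ref{descent}(b) for $M_1$ and $M_2$.

Let $\Pp\nmid p$. By (ii), $E_t$ is unramified at $\Pp$, so $s=1$ and $t=0$ on $\In_\Pp$. The powers of $h$ and of $v_b$ are then invariant bases of $(M_1)_\Pp$ and $(M_2)_\Pp$.

Let $\Pp\mid p$. The algebras $M_1$ and $M_2$ are generated by $\xi$ and $y_b$. By (i) and \eqref{cong}, $\In_\Pp$ acts trivially on both modulo $\Pp$. Let $\In'$ be the stabilizer of $\pi$ in $\In_\Pp$. Its index divides $2(p-1)$, and $s$ is trivial on it by (i). By Lemma \ref{descent}(c), it suffices to find $\In'$-invariant generators of the two completed algebras.

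For $M_1$ we take $\xi$. For $M_2$ we take $y_b$ if $t$ vanishes on $\In'$. Otherwise, let $F$ be the fixed field of $\In'$ in $L_\Pp$. Then $E_t\ot_KF$ is the ramified cyclic extension of degree $p$ cut out by the homomorphism $t:\In'\to\F_p$. Write it as $F(\beta)$, where $\beta\in L_\Pp$ and $\sigma(\beta)=\zeta^{-t(\sigma)}\beta$ for $\sigma\in\In'$. Its discriminant divides $\mathfrak d_t\Oi_F$, which divides $\pi^{p(p-1)}$ by (ii). By Lemma \ref{kummer} we may assume that $\beta\equiv1\pmod\pi$. The element
$$\frac{\beta v_b-e_1}\pi=\beta y_b+\frac{\beta-1}\pi\,e_1$$
is $\In'$-invariant and generates $(M_2)_\Pp$. This completes the proof of Theorem \ref{A}. \qed

\begin{remark}
Let $\zeta\in K$ and $(s,t,d)=(1,0,1)$. Conditions (ii) and (iii) hold trivially. Condition (i) says that $K(\pi)/K$ is unramified above $p$, that is, that $(\zeta-1)$ is the square of an ideal. This is the criterion of \cite{CM2}. The forms used in \cite[Section 6]{CM2} are of the type $H(s,0,1)$ with $s$ quadratic.
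\end{remark}

\section{Rings of definition of Nikshych's Hopf algebra}\label{srings}

Call a character $s:G_K\to\F_p^\times$ \emph{admissible} if $s^2=\omega$ and $s$ satisfies condition (i) of Theorem \ref{A}. Since we can always take $t=0$ and $d=1$, the complex Hopf algebra $H_p$ is defined over $\Oi_K$ if and only if an admissible character exists.

If $s^2=\omega$, then $\omega$ takes only square values, so $K_0\subseteq K$. Moreover, $G_K$ contains no complex conjugation $c$, as this would give $-1=\omega(c)=s(c^2)=1$. \emph{In the rest of this section, $K$ is totally imaginary and contains $K_0$.}

\subsection{The obstruction}
Let $\A_K^\times$ be the id\`ele group, and let $U_K$ be the subgroup of id\`eles that are units at all finite places. We view Galois characters as characters of $\A_K^\times/K^\times$, with uniformizers corresponding to geometric Frobenius elements. Restriction to an extension field then corresponds to composition with the norm.

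Let $\lambda_0:U_{K_0}\to\F_p^\times$ be reduction modulo the prime $(\sqrt{p^*})$, and put $\lambda=\lambda_0\circ\Nm_{K/K_0}:U_K\to\F_p^\times$. On $U_\Q$, the character $\omega$ is $u\mapsto\sgn(u_\infty)\,u_p\bmod p$. Hence
\begin{equation}\label{omega}
\omega(u)=\lambda_0(u)^2\,\sgn\Nm_{K_0/\Q}(u_\infty)\quad(u\in U_{K_0}),\qquad\qquad\omega|_{U_K}=\lambda^2 .
\end{equation}

Above $p$, the element $\pi$ has the same valuation as a $(p-1)$-th root of the uniformizer $\sqrt{p^*}$ of $K_0$. So $\sigma\mapsto\sigma(\pi)/\pi\bmod\Pp$ is the fundamental tame character of the inertia group over $K_0$. Under local reciprocity it corresponds to $\lambda_0$; see \cite[\S1.5]{Se}, where the opposite normalization gives the inverse. Thus $s$ is admissible if and only if
\begin{equation}\label{adm}
s|_{U_K}=\lambda\qquad\text{and}\qquad s(a^2)=\omega(a)\ \text{ for all }a\in\A_K^\times .
\end{equation}

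Let $V_K$ be the group of those $\alpha\in K^\times$ that generate the square of a fractional ideal. The group $V_K/K^{\times2}$ is finite, being an extension of the $2$-torsion of the class group by the units modulo squares. Write $\alpha\in V_K$ as $\alpha=ua^2$, with $u\in U_K$ and $a\in\A_K^\times$, and set
$$\delta_K(\alpha)=\lambda(u)\,\omega(a).$$
By \eqref{omega}, this does not depend on the decomposition. The homomorphism $\delta_K$ is trivial on $K^{\times2}$, so it takes values in $\{\pm1\}$. For a finite extension $K'/K$ we have
\begin{equation}\label{norm}
\delta_{K'}=\delta_K\circ\Nm_{K'/K}.
\end{equation}

\begin{lemma}\label{obstr}
An admissible character exists if and only if $\delta_K=1$.
\end{lemma}

\begin{proof}
If $s$ satisfies \eqref{adm}, then $\delta_K(\alpha)=s(\alpha)=1$. Conversely, suppose that $\delta_K=1$. Then $\alpha ua^2\mapsto\lambda(u)\omega(a)$ is a well-defined character of the open subgroup $K^\times U_K(\A_K^\times)^2$, which has finite index. Embed $\F_p^\times$ in $\Co^\times$ and extend this character to $s:\A_K^\times\to\Co^\times$. Then $s^{p-1}=\omega^{(p-1)/2}=1$, since $K_0\subseteq K$. So $s$ takes values in $\F_p^\times$ and satisfies \eqref{adm}.
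\end{proof}

\begin{lemma}\label{formula}
Let $\alpha\in V_K$. Then $\Nm_{K/K_0}(\alpha)=\eta\beta^2$ for some $\beta\in K_0$ and $\eta=\pm1$, and
$$\delta_K(\alpha)=\eta\,\sgn\Nm_{K_0/\Q}(\beta).$$
If $K_0$ is real, then $\eta=1$.
\end{lemma}

\begin{proof}
We use two classical facts: $K_0$ has odd class number, and when $K_0$ is real its fundamental unit has norm $-1$. The first gives $\Nm_{K/K_0}(\alpha)=\eta\beta^2$ with $\eta$ a unit. If $K_0$ is real, then $\eta$ is totally positive, because $K$ is totally imaginary, and so it is a square. If $K_0$ is imaginary, then every unit is a square up to sign. Changing $\beta$, we obtain $\eta$ as stated.

Write $\alpha=ua^2$ and put $v=\beta^{-1}\Nm_{K/K_0}(a)$. Then $\Nm_{K/K_0}(u)=\eta v^{-2}$, so $v\in U_{K_0}$. By \eqref{omega},
$$\delta_K(\alpha)=\eta\,\lambda_0(v)^{-2}\omega(v)=\eta\,\sgn\Nm_{K_0/\Q}(v_\infty).$$
The formula follows, since $\Nm_{K/\Q}(a_\infty)>0$.
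\end{proof}

When $K_0$ is imaginary, all norms to $\Q$ are positive and $-1$ is not a square in $K_0$. Hence Lemmas \ref{obstr} and \ref{formula} prove the criterion in Theorem \ref{B}.

\subsection{Cyclotomic rings of definition}
We now remove the obstruction with one auxiliary ramified prime. Similar uses of Chebotarev's theorem occur in the study of principalization in abelian extensions; see \cite{Gr}.

\begin{proposition}\label{kill}
Let $\ell$ be an odd prime, unramified in $K$, and let $\mathfrak l\mid\ell$ be a prime of $K$. Suppose that $\delta_K(\alpha)=1$ for every $\alpha\in V_K$ that is a square in $K_{\mathfrak l}$. Then $H_p$ is defined over the ring of integers of $K(\sqrt{\ell^*})$. For every $K$ there are infinitely many such $\ell$.
\end{proposition}

\begin{proof}
The quadratic extension $K'=K(\sqrt{\ell^*})$ is tamely ramified at $\mathfrak l$, so the norm of a local unit is a square in $K_{\mathfrak l}$. An element of $V_{K'}$ is locally a unit times a square. Hence its norm lies in $V_K$ and is a square in $K_{\mathfrak l}$. By \eqref{norm}, $\delta_{K'}=1$.

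By Kummer theory, there is an automorphism of the finite abelian extension $K(\sqrt{V_K})/K$ that multiplies each $\sqrt\alpha$ by $\delta_K(\alpha)$. By Chebotarev's theorem, it is the Frobenius element of infinitely many primes $\mathfrak l$. All but finitely many of them satisfy the hypotheses.
\end{proof}

Take $K=\Q(\zeta)$. Since $K(\sqrt{\ell^*})\subseteq\Q(\zeta_{p\ell})$, this completes the proof of Theorem \ref{B}. \qed

\begin{corollary}\label{sharp}
\begin{enumerate}
\item[(a)] Let $p\equiv\ell\equiv3\pmod 4$ be primes with $\big(\frac\ell p\big)=1$. Then $H_p$ is defined over the ring of integers of $\Q(\sqrt{-p},\sqrt{-\ell})$.
\item[(b)] The least degree of a number field $K$ such that $H_p$ is defined over $\Oi_K$ is $4$ if $p\equiv3\pmod4$, and $8$ if $p\equiv1\pmod4$. It is attained by an abelian field.
\item[(c)] $H_p$ is not defined over $\Z[\zeta_n]$ if $n$ is a prime power.
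\end{enumerate}
\end{corollary}

\begin{proof}
(a) We have $V_{K_0}=\pm K_0^{\times2}$. The prime $\ell$ splits in $K_0$, and $-1$ is not a square in $\Q_\ell$. Apply Proposition \ref{kill} to $K_0$.

(b) Let $p\equiv3\pmod 4$. Then $\delta_K(-1)=(-1)^{[K:K_0]}$, so $4$ must divide $[K:\Q]$. Degree $4$ is attained by (a). Let $p\equiv1\pmod4$. Then $[K:K_0]=2m$ is even, and by Lemma \ref{formula} the value of $\delta_K$ on the fundamental unit of $K_0$ is $(-1)^m$. So $8$ must divide $[K:\Q]$. Degree $8$ is attained by applying Proposition \ref{kill} to $\Q(\sqrt p,\sqrt{-1})$.

(c) Since $K=\Q(\zeta_n)$ must contain $K_0$, the integer $n$ is a power of $p$. Let $r$ be a non-square modulo $p$. All conjugates of the unit $\alpha=(1-\zeta_n^r)/(1-\zeta_n)$ are congruent to $r$ modulo $1-\zeta_n$. Hence $\delta_K(\alpha)=\lambda(\alpha)=r^{[K:K_0]}=-1$.
\end{proof}

\begin{example}
By (a), $H_3$ is defined over $\Z[\zeta_{21}]$. Now let $p\equiv7\pmod8$ and $K=\Q(\sqrt{-p},\sqrt{-1})$. The prime $2$ splits in $K_0$, and $-1$ is not a norm from $\Q_2(\sqrt{-1})$ to $\Q_2$. So no element $-\beta^2$ of $K_0^\times$ is a norm from $K$, and $\delta_K=1$. Thus $H_p$ is defined over $\Z[\zeta_{4p}]$. For $p=7$ this recovers the conclusion obtained by computer in \cite{CM2}.
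\end{example}

\section{A twisted group algebra with no cyclotomic order}\label{stwist}

In this section we prove Theorem \ref{C}. It is independent of Sections \ref{sforms}--\ref{srings}, and we reuse some letters.

\subsection{The Hopf algebra}
Let $V=\langle a,b,c\rangle$ be an elementary abelian group of order $p^3$, with exponents read in $\F_p$. Let $\theta$ be its automorphism of order $p$ given by
$$\theta^i(a)=ab^ic^{i^2/2},\qquad\theta^i(b)=bc^i,\qquad\theta^i(c)=c.$$
Let $V'=\langle a',b',c'\rangle$ be a copy of $V$, and let $\langle y\rangle$ be cyclic of order $p^2$. Define
$$G_1=V\rtimes\langle x\rangle,\qquad G_2=(V'\times\langle y\rangle)\rtimes\langle z\rangle,\qquad G=G_1\times G_2.$$
Here $x$ and $z$ have order $p$, they act by $\theta$ on $V$ and $V'$ respectively, and $zyz^{-1}=y^{1+p}$. The group $G$ has order $p^{10}$. Put $f_i=\frac1p\sum_j\zeta^{-ij}z^j$ and
$$J=\frac1p\sum_{i,j}\zeta^{-ij}x^i\ot z^j=\sum_ix^i\ot f_i .$$
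This element is a bicharacter on the dual of the abelian group $\langle x,z\rangle$, so it is a twist, and $J^p=1$. Let $T=(\Qb G)_J$ be the group algebra with comultiplication $\Delta_J(\gamma)=J(\gamma\ot\gamma)J^{-1}$ for $\gamma\in G$. We set $T_p=T\ot\Co$, and $T_L=(LG)_J$ for a number field $L\ni\zeta$.

For $r\in\F_p^\times$, let $\alpha_r$ be the automorphism of $G$ which fixes $G_2$ and is given on $G_1$ by
$$x\mapsto x^r,\qquad a\mapsto a,\qquad b\mapsto b^r,\qquad c\mapsto c^{r^2}.$$
The semilinear action of $G_\Q$ on $\Qb G$ defined by
\begin{equation}\label{qform}
\sigma(\mu\gamma)=\sigma(\mu)\,\alpha_{\omega(\sigma)}(\gamma)\qquad(\mu\in\Qb,\ \gamma\in G)
\end{equation}
fixes $J$. Its invariants are therefore a $\Q$-form of $T_p$. This proves Theorem \ref{C}(i).

\subsection{Simple subcoalgebras}
What follows is a special case of the results of Etingof and Gelaki \cite{EG}, which we check directly. Let $\gamma\in G_1$ and $\gamma_i=x^i\gamma x^{-i}$. Since $\gamma$ commutes with $z$, we have $\Delta_J(\gamma_i)=\sum_j\gamma_{i+j}\ot\gamma_if_j$. Also $\Delta_J(f_l)=\sum_jf_{l-j}\ot f_j$. Hence the elements $m_{ri}=\gamma_if_{r-i}$ satisfy
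\begin{equation}\label{matrix}
\Delta_J(m_{ri})=\sum_nm_{rn}\ot m_{ni},\qquad\varepsilon(m_{ri})=\delta_{r,i}.
\end{equation}
If $\gamma$ does not commute with $x$, these elements are linearly independent. So
$$C_\gamma=\operatorname{span}\{x^i\gamma x^{-i}z^l: i,l\in\F_p\}$$
is a simple subcoalgebra of dimension $p^2$. If $\gamma$ commutes with $x$, then it is group-like, and we put $C_\gamma=\Qb\gamma$. For $\gamma\in G_2$ we define $C_\gamma$ by interchanging $x$ and $z$. The same computation applies, with the tensor factors reversed.

Let $\gamma\in G_1$ and $\gamma'\in G_2$. The products of the group elements spanning $C_\gamma$ with those spanning $C_{\gamma'}$ are pairwise distinct. So multiplication is a coalgebra isomorphism $C_\gamma\ot C_{\gamma'}\to C_\gamma C_{\gamma'}$. The subcoalgebras $C_\gamma C_{\gamma'}$ are thus simple. They span $T$, so they are all the simple subcoalgebras. We record two consequences:
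\begin{itemize}
\item every group-like element of $T$ belongs to $G$;
\item every simple subcoalgebra of dimension $p^2$ is stable under left multiplication by $x$ or by $z$.
\end{itemize}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
Every semilinear Hopf automorphism $\phi$ of $T$ fixes $z$.
\end{proposition}

\begin{proof}
For a simple subcoalgebra $C$, let $\St(C)$ be the group of group-like elements $u$ with $uC=C$. The coalgebra $C_a$ has the basis $\{ab^ic^{i^2/2}z^l\}$. If $u\in\St(C_a)$, then $ua\in C_a$ gives $u=b^jc^{j^2/2}z^l$ for some $j,l$. Next, $uabc^{1/2}\in C_a$ gives $(j+1)^2=j^2+1$, so $j=0$. Therefore $\St(C_a)=\langle z\rangle$. In the same way, $\St(C_{a'})=\langle x\rangle$.

The groups $\phi(\langle z\rangle)=\St(\phi(C_a))$ and $\phi(\langle x\rangle)=\St(\phi(C_{a'}))$ have order $p$ and contain $x$ or $z$. So $\phi$ permutes $\langle x\rangle$ and $\langle z\rangle$. For $u\in G$, the trace of conjugation by $u$ on $T$ is the order of the centralizer of $u$ in $G$. This order is $p^8$ for the generators of $\langle x\rangle$ and $p^7$ for those of $\langle z\rangle$. Hence $\phi$ preserves both subgroups. Write $\phi(z)=z^r$.

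It follows that $\phi$ preserves the ideal generated by $x-1$. Modulo this ideal $J$ becomes trivial, so the quotient is the ordinary group algebra of
$$\bar G=G/\langle x,b,c\rangle=\langle a\rangle\times G_2 .$$
Thus $\phi$ induces a group automorphism $\bar\phi$ of $\bar G$. The subgroup $B=\langle a\rangle\times V'\times\langle y\rangle$ is the only abelian subgroup of index $p$. Indeed, a second one would meet $B$ in a central subgroup of index $p^2$, whereas the center $\langle a,c',y^p\rangle$ has index $p^4$. So $\bar\phi(y)$ is an element of $B$ of order $p^2$, and its component in $\langle y\rangle$ is a generator. Project the relation
$$z^r\bar\phi(y)z^{-r}=\bar\phi(y)^{1+p}$$
onto $\langle y\rangle$. We get $1+rp\equiv1+p\pmod{p^2}$, that is, $\phi(z)=z$.
\end{proof}

\subsection{The necessary condition}
The use of a cocharacter in the next proof follows the method of \cite{CM1,CM2}.

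\begin{proposition}\label{half}
Let $L\ni\zeta$ be a number field and $X$ a Hopf order of $T_L$. Then $X\cap L\langle z\rangle=\La_I(z)$, where $I^2=(\zeta-1)$.
\end{proposition}

\begin{proof}
By Propositions \ref{basic} and \ref{larson}, $Z=X\cap L\langle z\rangle$ equals $\La_I(z)$ for some $I$.

\smallskip
\emph{Step 1. $I^2$ divides $(\zeta-1)$.} The projection $G\to G_2$ sends $J$ to $1\ot1$. So the image $\bar X$ of $X$ is a Hopf order of the ordinary group algebra $LG_2$. It contains $G_2$ and $I^{-1}(z-1)$. It then contains $I^{-1}(z'-1)$, where $z'=a'^{-1}za'=b'c'^{1/2}z$. We have
$$(z-1)(z'-1)-(z'-1)(z-1)=(c'-1)z'z.$$
Hence $I^{-2}(c'-1)\subseteq\bar X$. The elements of $\bar X$ are integral, and $c'-1$ has the eigenvalue $\zeta-1$ in the regular representation. So $I^{-2}(\zeta-1)\subseteq\Oi_L$.

\smallskip
\emph{Step 2. $(\zeta-1)$ divides $I^2$.} By \eqref{matrix} with $\gamma=a$, the element
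$$\kappa=\sum_im_{ii}=f_0\sum_iab^ic^{i^2/2}$$
is the character of a comodule, so it lies in $X$. It satisfies $z\kappa=\kappa$.

Localize at a prime $\Pp$ of $L$. Since $X/Z$ is torsion-free, $Z/\Pp Z$ is a Hopf subalgebra of $X/\Pp X$. By the Nichols--Zoeller theorem \cite{NZ}, a finite-dimensional Hopf algebra over a field is free over any Hopf subalgebra. Lifting a basis, and using Nakayama's Lemma and a comparison of ranks, we see that $X$ is a free left $Z$-module. The coordinates of $\kappa$ in a basis are fixed by $z$, so they are integrals of $Z$. By Proposition \ref{larson}, $\kappa=\mu f_0\kappa'$, where $\kappa'\in X$ and $\mu$ generates $pI^{-(p-1)}$.

Consider the character of $V$ with $a,b\mapsto1$ and $c\mapsto\zeta$. Induce it to $G_1$ and inflate to a representation $\rho$ of $G$. Then $\rho(f_0)=1$, and the Gauss sum $\mathfrak g=\sum_i\zeta^{i^2/2}$ is an eigenvalue of $\rho(\kappa)$. So $\mathfrak g/\mu$ is an eigenvalue of $\rho(\kappa')$, and it is integral at $\Pp$. As $\mathfrak g^2=\pm p$, this means that $(p)=(\zeta-1)^{p-1}$ divides $I^{2(p-1)}$ at $\Pp$. Since $\Pp$ was arbitrary, we are done.
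\end{proof}

Let now $T'$ be any $K$-form of $T_p$, and suppose that it has a Hopf order $X'$. Choose a finite extension $L$ of $K(\zeta)$ and an identification $T'\ot_KL=T_L$. The action of $G_K$ on $T$ that defines $T'$ fixes $z$, by Proposition \ref{rigid}. So $z\in T'$. Define a fractional ideal $I$ of $K$ by
$$X'\cap K(z-1)=I^{-1}(z-1).$$
By flatness, $(X'\ot\Oi_L)\cap L(z-1)=I^{-1}\Oi_L(z-1)$. Proposition \ref{half} gives $(I\Oi_L)^2=(\zeta-1)$. Hence $I^{2(p-1)}=(p)$, and in particular $I\subseteq\Oi_K$. This proves the necessity in Theorem \ref{C}(ii).

\subsection{The Hopf order}
Suppose that $(p)=I^{2(p-1)}$ in $\Oi_K$. Put $L=K(\zeta)$, and write $I$ also for $I\Oi_L$, so that $I^2=(\zeta-1)$. We construct an order of the kind that Larson attached to group valuations \cite{L2}, and we twist it as in \cite{CM3,CM4}.

The subgroup $N=\langle x,b,c\rangle\times\langle z,b',c'\rangle\times\langle y^p\rangle$ contains the commutator subgroup of $G$, so it is normal. Let $W$ be the $\Oi_L$-subalgebra of $LG$ generated by
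$$I^{-1}(u-1)\quad(u\in N)\qquad\text{and}\qquad I^{-2}(u-1)\quad(u\in\langle c,c'\rangle).$$
It is stable under conjugation by $G$ and under all the $\alpha_r$.

\begin{proposition}\label{exists}
$X=\sum_{\gamma\in G}W\gamma$ is a Hopf order of $T_L$.
\end{proposition}

\begin{proof}
We first show that $W$ is finitely generated as a module. Since $uv-1=u(v-1)+(u-1)$, in the definition of $W$ it suffices to let $u$ run over generators of the two groups. So $W$ is generated by the three mutually commuting modules
$$\La_{I^2}(c)\La_I(b)\La_I(x),\qquad\La_{I^2}(c')\La_I(b')\La_I(z),\qquad\La_I(y^p).$$
It is enough to see that each of them is a ring. The third is one, and the second is a copy of the first. For the first we work locally, with $I=(\varpi)$. The commutative ring $D=\La_{I^2}(c)\La_I(b)$ is generated by $(c-1)/\varpi^2$, which is fixed by $\theta$, and by $\eta=(b-1)/\varpi$. We have $\theta(\eta)-\eta=b(c-1)/\varpi\in\varpi D$. Hence $\theta$ preserves $D$ and is the identity modulo $\varpi$. For $v\in D$ we then have
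$$\frac{x-1}\varpi\,v=\theta(v)\,\frac{x-1}\varpi+\frac{\theta(v)-v}\varpi\in D\La_I(x).$$
Thus $D\La_I(x)$ is a ring.

It follows that $X$ is a lattice in $LG$ and a subring. For $\mu\in L$ and $u\in G$, the ordinary comultiplication and antipode satisfy
$$\Delta(\mu(u-1))=\mu(u-1)\ot u+1\ot\mu(u-1),\qquad S(\mu(u-1))=\mu(u^{-1}-1).$$
So $X$ is a Hopf order of $LG$. By Lemma \ref{dual}, $J\in X\ot X$, and then also $J^{-1}=J^{p-1}\in X\ot X$. Therefore $X$ is stable under the twisted comultiplication and antipode.
\end{proof}

The order $X$ is stable under the action \eqref{qform} of $\Gal(L/K)$. The extension $L/K$ is unramified at every finite prime. Indeed, $\Q_p(\zeta)=\Q_p\big((-p)^{1/(p-1)}\big)$, and the valuation of $p$ at each prime of $K$ is a multiple of $p-1$. By Lemma \ref{descent}(b), $X$ descends to a Hopf order over $\Oi_K$. This proves Theorem \ref{C}(ii).

\subsection{End of the proof of Theorem \ref{C}}
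The condition in (ii) says that all ramification indices of $K$ above $p$ are divisible by $2(p-1)$. It holds for $K=\Q(p^{1/(2p-2)})$. Suppose that $p$ splits completely in $F$ and that $K/F$ is abelian. Then the completions of $K$ above $p$ are abelian over $\Q_p$. By the local Kronecker--Weber theorem, their ramification indices divide $(p-1)p^m$ for some $m$. Since $p$ is odd, the condition fails. The case $F=\Q$ covers the cyclotomic fields. \qed

\begin{remark}
In the last assertion of Theorem \ref{C}, ``abelian'' cannot be replaced by ``solvable'', whatever example is used. Let $H$ be a Hopf algebra over a number field $F$ that acquires a Hopf order over a finite Galois extension $L$. Any lattice in $H$ is a Hopf order away from a finite set $\Sigma$ of primes. By \cite[Lemma 4.1.2]{CHT}, there is a finite solvable Galois extension $F'/F$ with the same completions as $L$ above $\Sigma$. Modifying the extended lattice at the primes above $\Sigma$ gives a Hopf order of $H\ot_FF'$.
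\end{remark}

The Hopf algebra $T_p$ is defined over the ring of integers of $\Q(\pi)$, a quadratic extension of $\Q(\zeta)$. We do not know whether more can ever be needed:

\begin{question}
Suppose that a complex semisimple Hopf algebra is defined over a cyclotomic field and over some number ring. Is it defined over the ring of integers of a quadratic extension of a cyclotomic field?
\end{question}

\end{document}
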